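\documentclass{amsart}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Hess}{Hess}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\ii{\llbracket}{\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Nonuniversality for the abelian sandpile on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density conjecture for the abelian sandpile on $\ZZ^2$ fails for some driving rates arbitrarily close to uniform, and that the density of the uniformly driven sandpile depends on the initial configuration after any fixed number of additions per site. The proof uses a finite pattern that can be exchanged for a heavier one without causing any extra toppling outside it.
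\end{abstract}
\maketitle

\section{Introduction}

A model of self-organized criticality should find its critical state unaided, and the state it finds should not depend on how it was started or on the fine details of how it is fed. Activated random walk (ARW) passes several tests of this kind. Its critical density on $\ZZ^d$ is the same for all ergodic distributions of active particles \cite{RSZ}. In dimension one, this is also the stationary density of the driven-dissipative chain \cite{HJJ}, and Hoffman, Johnson, Junge, and Meisel showed that the chain forgets its initial configuration as soon as this density of particles has been added \cite{HJJM}.

Much of the interest in ARW comes from the belief that the original model, the \emph{abelian sandpile} of Bak, Tang, and Wiesenfeld on the square lattice \cite{BTW}, fails these tests. As noted in \cite{HJJM}, its behavior has not been rigorously established. We prove here that it does fail them, even for the most basic macroscopic observable, the density, and even under arbitrarily small changes to the standard setting.

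A configuration of the abelian sandpile assigns a number of grains in $\NN=\{0,1,\ldots\}$ to each site. A site with at least four grains may \emph{topple}, sending one grain to each neighbor. A configuration is \emph{stable} if no site can topple, and it \emph{stabilizes} if it can be made stable with finitely many topplings at each site. To drive the system, fix rates $r(x)>0$ and let grains arrive at the sites $x$ according to independent Poisson processes with these rates. Let $\omega_t$ be the configuration of grains that have arrived by time $t$. \emph{Uniform driving} is the case $r\equiv1$.

Call a random field of rates $r$ on $\ZZ^2$ \emph{$\epsilon$-uniform} if it takes values in $[1-\epsilon,1+\epsilon]$ and, for some $S$, its restrictions to the squares $Sk+\ii{0,S-1}^2$, $k\in\ZZ^2$, are i.i.d.\ with expected total rate $S^2$. Then $\omega_t$ has density $t$. The \emph{threshold density} is
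\[
  \zeta_c(r)=\sup\{t\colon \omega_t\text{ stabilizes on $\ZZ^2$ almost surely}\}.
\]
On the torus obtained from $\ii{0,n-1}^2$, let $\Lambda_n(r)$ be the first time at which $\omega_t$ fails to stabilize.

In the \emph{driven-dissipative} model, the grains arrive in the box $\ii{1,n}^2$, the configuration is stabilized after each arrival, and grains that leave the box are lost. Whatever the rates, the stationary distribution $\pi_n$ is uniform on the recurrent configurations \cite{Dhar}. Its expected density converges to $17/8$ \cite{PPR,KenW,LP,KasW}. The theory of Dickman, Mu\~noz, Vespignani, and Zapperi \cite{DVZ,VDMZ} predicts that the threshold density is also $17/8$. This is the \emph{density conjecture}. Our first result says that no number at all can serve as a universal threshold density.

\begin{thm}\label{thm:threshold}
For every $\zeta>0$ and $\epsilon>0$, there is an $\epsilon$-uniform field of rates $r$ with $\zeta_c(r)\neq\zeta$. There is also an $\epsilon$-uniform field of rates for which $\Lambda_n(r)$ does not converge to $\zeta$ in probability.
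\end{thm}

With $\zeta=17/8$, the theorem shows that the density conjecture fails on $\ZZ^2$, starting from the empty configuration, for some drivings arbitrarily close to uniform. With $\zeta$ equal to the threshold density of uniform driving, it shows that arbitrarily small changes to the rates move the threshold density. They have no effect on the stationary distribution.

The same theory predicts that the density of the driven-dissipative model rises to the critical value and then stays there. Let $\rho_n(\sigma,t)$ be the expected density at time $t$ of the uniformly driven sandpile on $\ii{1,n}^2$ started from $\sigma$. By time $t$, about $tn^2$ grains have been added.

\begin{thm}\label{thm:memory}
For every $t>0$ there exists $c>0$ such that for all large $n$ there are recurrent configurations $\sigma^-$ and $\sigma^+$ with
\[
  \rho_n(\sigma^-,t)\leq \tfrac{17}{8}-c\qquad\text{and}\qquad\rho_n(\sigma^+,t)\geq \tfrac{17}{8}+c.
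\]
\end{thm}

Thus there is no time by which the density has forgotten the initial configuration. The next result shows that this sensitivity is present near every initial configuration.

\begin{thm}\label{thm:sensitive}
For every $t>0$ and $\epsilon>0$ there exists $c>0$ such that the following holds for all large $n$. From every stable configuration $\xi$ on $\ii{1,n}^2$ one can obtain configurations $\xi^-$ and $\xi^+$, each by adding at most $\epsilon n^2$ grains, such that
\[
  \rho_n(\xi^+,t)\geq\rho_n(\xi^-,t)+c.
\]
\end{thm}

In particular, however large $t$ is, there are almost empty initial configurations whose density at time $t$ is bounded away from $17/8$.

We do not decide whether the threshold density equals $17/8$ when the driving is exactly uniform and the initial configuration is exactly empty. Simulations indicate that it does not. Theorem~\ref{thm:threshold} shows that if it did, the equality would not survive small perturbations. The constants $c$ that we obtain are extremely small, and one step of the proof is specific to dimension two.

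\subsection{The density conjecture and sandpiles}

Grassberger and Manna observed numerically that the threshold density depends on the initial condition \cite{GM}. Fey, Levine, and Wilson estimated the threshold density of uniformly driven square tori as $2.125288$, against the stationary value $2.125$ \cite{FLW1,FLW2}. They proved that the two densities differ on several exactly solvable graphs, such as the bracelet and the flower graph, where the driven density keeps changing after the threshold. Levine proved that on a fixed finite graph the threshold density tends to the stationary density as the initial heights tend to $-\infty$ \cite{Levine}, as suggested by simulations in \cite{PPPR}.

On $\ZZ^2$ itself, it has long been known that density alone does not determine stabilizability \cite{FR,FMR}. For example, the constant configuration $3$ is stable, while the constant configuration $2$ fails to stabilize after any amount of uniform driving \cite{FLP}. Such examples depend on a carefully ordered background. They do not address the situation in the density conjecture, where essentially all of the sand comes from the random driving. Nor do they say whether any order that matters survives a long period of driving.

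\subsection{Mixing and scaling limits: prior results and methods}

Hough, Jerison, and Levine proved that the sandpile chain on an $n\times n$ torus with one sink has cutoff at a constant multiple of $n^2\log n$ additions \cite{HJL}. The slow mixing is witnessed by linear functionals of the configuration that are conserved modulo $1$, built from differences of the potential kernel (see also \cite{SV}). They suggested slow mixing as the cause of the failure of the density conjecture. But the density is not one of these functionals, and a lower bound on the mixing time does not show that the density remembers anything.

A separate line of work concerns the shape of the odometer, the function counting topplings. Pegden and Smart showed that its scaling limit is governed by the set of Hessians attainable by stabilizing integer functions \cite{PS}. Levine, Pegden, and Smart identified this set for constant backgrounds as a union of cones over an Apollonian circle packing \cite{LPS1,LPS2}, and Bou-Rabee extended the scaling limit to random backgrounds \cite{BR}. The largest cones come from minima of integer affine functions, which also underlie the tropical patterns in \cite{CPS,KS}. Section~\ref{sec:exchange} takes its point of view from these papers, along with the device of gluing odometers by taking their minimum.

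\subsection{Methods of the proof}

The first step is deterministic. We find a finite pattern $\alpha$ and a heavier pattern $\alpha+z$ such that exchanging the first for the second causes no extra toppling outside the pattern, provided that the surroundings are not extremely heavy.

The difficulty is that the surroundings impose an unknown Hessian on the odometer, and the amount of sand a background can hold depends on this Hessian. A constant background holds density $3$ at some Hessians and only $2$ at others. We place many different backgrounds in parallel strips, forming a laminate in the sense of homogenization theory. The laminate holds the \emph{average} over Hessians of what a constant background holds. Using only the largest cones, this average is
\[
  3-\tfrac13\bigl(\sqrt2+\log(1+\sqrt2)\bigr)=2.2348\ldots
\]
On the other hand, a counting argument shows that a generic background cannot hold density $2.225$ at any Hessian. The exchange replaces a generic background by the laminate.

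The second step turns this rare local event into a macroscopic effect. We would like to add $z$ whenever the driving happens to produce $\alpha$, but we must choose the rates without seeing the arrivals. Integration by parts for Poisson variables rewrites this informed action as a \emph{signed} change in the distribution of the rates. A small multiple of a signed change can be added to a probability density. The errors due to heavy surroundings are paid for by slightly lowering all the rates. This last trade is in the spirit of Aizenman and Grimmett's argument for strict inequalities in percolation \cite{AG}. No information about avalanches or correlations in the critical state is needed.

\subsection{Organization}
Section~\ref{sec:notation} sets notation and lists the standard facts we use. Section~\ref{sec:exchange} constructs the exchange. Section~\ref{sec:driving} converts it into a comparison between drivings and derives the three theorems.

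\section{Notation and standard facts}\label{sec:notation}

Write $\ii{a,b}=[a,b]\cap\ZZ$ and $B_r=\{x\in\ZZ^2\colon\abs{x}\leq r\}$, with the Euclidean norm. Let $\abs\eta$ be the number of grains in a configuration $\eta$, and let $\delta_y$ be a single grain at $y$. The discrete Laplacian is $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. For functions on open subsets of $\RR^2$, the symbol $\Delta$ denotes the usual Laplacian. The two agree on quadratic polynomials, by which we mean real polynomials of degree at most two.

\begin{description}
\item[least action] The \emph{odometer} $u$ of $\eta$ counts the topplings at each site, so that $\eta$ stabilizes to $\eta+\Delta u$. If $u'\geq0$ is integer-valued and $\eta+\Delta u'\leq3$, then $\eta$ stabilizes and $u\leq u'$ \cite{FLP}. This holds on $\ZZ^2$, on a torus, and on a box. On a box, $u'$ vanishes outside and the inequality is required only inside. In particular, the odometer is increasing in $\eta$.

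\item[observables] Let $V\subseteq\ZZ^2$ be a square of side $n$. An \emph{observable} is one of the following increasing functions $f$ of a configuration $\eta$ on $V$:
\begin{itemize}
\item[(box)] the number of grains lost when $\eta$ is stabilized in $V$;
\item[(torus)] the indicator that $\eta$ fails to stabilize when $V$ is made into a torus;
\item[(plane)] for some fixed $j$, the indicator that the origin topples at least $j$ times when $\eta$ is extended by zero and stabilized on $\ZZ^2$.
\end{itemize}

\item[recurrent configurations] Adding a fixed configuration and then stabilizing permutes the recurrent configurations of a box, and hence preserves $\pi_n$ \cite{Dhar}.

\item[potential kernel] There is a function $G$ on $\ZZ^2$ with $\Delta G=\delta_0$ and $G(x)=\frac1{2\pi}\log(1+\abs x)+O(1)$, whose third differences are $O((1+\abs x)^{-3})$. This follows from the expansion in \cite{FU}; see \cite[Section~1.3]{HJL}.

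\item[determinant] Let $\Delta_Q$ be the Laplacian on a square $Q$ of side $\ell$ with zero boundary values. The eigenvalues of $-\Delta_Q$ are $4-2\cos\frac{\pi i}{\ell+1}-2\cos\frac{\pi j}{\ell+1}$ for $i,j\in\ii{1,\ell}$. Hence, as $\ell\to\infty$,
\begin{equation}\label{eq:det}
  \ell^{-2}\log\abs{\det\Delta_Q}\to1.16624\ldots,
\end{equation}
where the limit is the spanning tree constant of $\ZZ^2$, equal to $4/\pi$ times Catalan's constant.
\end{description}

\section{Exchanging a pattern for a heavier one}\label{sec:exchange}

Call $u\colon\ZZ^2\to\ZZ$ \emph{$(K,R)$-tame} if $\abs{u-H}\leq KR^2$ on $B_{2R}$ for some harmonic function $H\colon\ZZ^2\to\ZZ$. The goal of this section is the following statement.

\begin{prop}[Exchange]\label{prop:exchange}
There is an integer $A$ such that for every $K$ there exist integers $R\geq100$ and $M$, a pattern $\alpha\colon B_{2R}\to\ii{4,A}$, and a function $z\colon\ZZ^2\to\ZZ$ supported in $B_R$ with the following properties.
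\begin{enumerate}[(a)]
\item $\alpha+z\geq4$ and $\sum_xz(x)\geq1$.
\item If $u$ is $(K,R)$-tame and $0\leq\alpha+\Delta u\leq3$ on $B_{2R}$, then there is an integer-valued $u'\geq u-M$, equal to $u$ outside $B_R$, with $\alpha+z+\Delta u'\leq3$ on $B_{2R}$.
\end{enumerate}
\end{prop}

Until the end of its proof, we allow backgrounds to take negative values. The first three lemmas construct the laminate.

\begin{lemma}\label{lem:concave}
Let $g$ be a quadratic polynomial whose Hessian has both eigenvalues at most $-0.001$. There is $w\colon\ZZ^2\to\ZZ$ with $\Delta w\leq0$ and $\abs{w-g}\leq251$.
\end{lemma}

\begin{proof}
For $p\in\ZZ^2$, let $c_p=\max_{y\in\RR^2}(g(y)-p\cdot y)$, and set $w(x)=\min_p(p\cdot x+\ceil{c_p})$. Then $w\geq g$, and $\Delta w\leq0$ because $w$ is a minimum of harmonic functions. If the Hessian of $g$ is $-P$ and $p$ is a lattice point nearest to $\nabla g(x)$, then
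\[
  p\cdot x+c_p-g(x)=\tfrac12(p-\nabla g(x))\cdot P^{-1}(p-\nabla g(x))\leq250.\qedhere
\]
\end{proof}

\begin{lemma}[Laminate]\label{lem:laminate}
There exist a bounded function $\beta_0\colon\ZZ^2\to\ZZ$ and a constant $C_0$ with the following properties. The average of $\beta_0$ over every sufficiently large square is at least $2.9995$. For every quadratic polynomial $q$ with $\Delta q=-0.77$, there is $v\colon\ZZ^2\to\ZZ$ with $\abs{v-q}\leq C_0$ and $\beta_0+\Delta v\leq3$.
\end{lemma}

\begin{proof}
For $(a,b)\in(\RR/\ZZ)^2$, let $d(a,b)$ be the least trace of a positive semidefinite symmetric matrix $P$ with $P_{22}\equiv a$ and $P_{12}\equiv b$ modulo $1$. As $P$ ranges over the positive semidefinite matrices of trace at most $r$, the point $(P_{22},P_{12})$ ranges over the closed disc with center $(r/2,0)$ and radius $r/2$. So $\{d\leq r\}$ is the image of this disc in $(\RR/\ZZ)^2$. Under Lebesgue measure, $d$ is therefore distributed as twice the distance from a uniform point of the unit square to its center. Thus $d\leq\sqrt2$ and
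\[
  \int d=\tfrac13\bigl(\sqrt2+\log(1+\sqrt2)\bigr)<0.766.
\]
The fraction of any translate of the grid $(J^{-1}\ZZ/\ZZ)^2$ lying in $\{d\leq r\}$ is within $O(1/J)$ of the area of this set, uniformly in $r$ and in the translate. Fix $J$ so that the average of $d$ over every translate of the grid is less than $0.768$.

Let $(a_j,b_j)_{j\in\ZZ}$ be a sequence of period $J^2$ that runs through $J^{-1}\ii{0,J-1}^2$, and define the harmonic polynomials
\[
  h_j(x)=\tfrac12a_j(x_2^2-x_1^2)+b_jx_1x_2.
\]
Let $L=10^7$, and let \emph{strip $j$} consist of the sites with $jL\leq x_1<(j+1)L$. On strip $j$, set
\[
  \beta_0=3-\Delta\floor{h_j}-2020\cdot\1\{\text{first or last column of the strip}\}.
\]
We have $\Delta\floor{h_j}=\Delta(\floor{h_j}-h_j)$. So this function is bounded by $4$, and its sum over a rectangle is bounded by the perimeter. The average of $\beta_0$ over a large square is therefore at least $3-4042/L-o(1)$, as required.

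Now fix $q$, and let $E$ be the matrix with $E_{11}=1$ and all other entries zero. Every traceless symmetric integer matrix is the Hessian of an integer-valued harmonic polynomial, namely an integer combination of $x_1x_2$ and $\frac12(x_2^2+x_2-x_1^2-x_1)$. Hence we can choose such a polynomial $\lambda_j$ and a real number $s_j$ so that
\begin{equation}\label{eq:psd}
  \Hess(h_j+\lambda_j-q)-s_jE-0.001\,\mathrm{Id}
\end{equation}
is positive semidefinite with trace $d_j=d(a_j-\partial_2^2q-0.001,\ b_j-\partial_1\partial_2q)$. Here $\lambda_j$ adjusts the entries $12$ and $22$, and then $s_j$ adjusts the entry $11$. Taking traces gives $s_j=0.768-d_j$. So the periodic sequence $(s_j)$ has positive mean. Subtract this mean from every $s_j$. The matrices \eqref{eq:psd} remain positive semidefinite, and now $(s_j)$ has mean zero and $-3\leq s_j\leq0.768$.

Let $\psi$ be the periodic $C^1$ function with $\psi(0)=0$ and $\psi''=s_j$ on $(jL,(j+1)L)$. It is bounded independently of $q$. On strip $j$ we can write
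\[
  q(x)+\psi(x_1)=g_j(x)+h_j(x)+\lambda_j(x),
\]
where $g_j$ satisfies the hypothesis of Lemma~\ref{lem:concave} by \eqref{eq:psd}. Let $w_j$ be given by that lemma, and put $v=w_j+\floor{h_j}+\lambda_j$ on strip $j$. Then $\abs{v-q-\psi}\leq252$ everywhere.

Away from the first and last columns of a strip, $\beta_0+\Delta v=3+\Delta w_j\leq3$. On those columns, $\beta_0\leq7-2020$. Also $\Delta v\leq8\cdot252=2016$ there, because the discrete Laplacian of $q+\psi$ is at most $-0.77+0.768$. Thus $\beta_0+\Delta v\leq3$ everywhere.
\end{proof}

Next we let the Hessian vary slowly, again lowering the background on a sparse set to absorb the errors.

\begin{lemma}\label{lem:smooth}
There exist a bounded function $\beta\colon\ZZ^2\to\ZZ$ and constants $C_1,c_1>0$ with the following properties. The average of $\beta$ over every sufficiently large square is at least $2.999$. Suppose that $Y$ is smooth on the disc $\{\abs x<r+C_1\}$, with $\Delta Y=-0.77$ and third derivatives bounded by $c_1$. Then there is $v\colon B_{r+1}\to\ZZ$ with $\abs{v-Y}\leq C_1$ and with $\beta+\Delta v\leq3$ on $B_r$.
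\end{lemma}

\begin{proof}
Tile $\ZZ^2$ by squares of side $L'$. Obtain $\beta$ from $\beta_0$ by subtracting $\ceil{8(C_0+2)}+4$ at each site with a neighbor in another tile. For $L'$ large, the claim about averages holds.

Choose $C_1$ large and $c_1$ small in terms of $L'$ and $C_0$. For each tile meeting $B_{r+1}$, let $q$ be the quadratic Taylor polynomial of $Y$ at its center. Then $\Delta q=-0.77$, and $\abs{Y-q}\leq1$ on the tile and the sites adjacent to it. Define $v$ on the tile by applying Lemma~\ref{lem:laminate} to $q$, so that $\abs{v-Y}\leq C_0+1$. The inequality $\beta+\Delta v\leq3$ holds at the interior sites of each tile. At the remaining sites of $B_r$, comparing $v$ with the polynomial $q$ of the site's own tile gives $\Delta v\leq8(C_0+2)$. This suffices because $\beta_0\leq7$.
\end{proof}

The background $\beta$ can hold density $2.229$ at every Hessian. We now find a slightly lighter background that cannot hold density $2.225$. Let $\chi$ be the indicator of the sites with $x_1\in1000\ZZ$.

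\begin{lemma}\label{lem:generic}
Fix $K$, and let $\ell=\floor{\sqrt R}$. For all large $R$ there is $X\colon B_{2R}\to\ii{-10^5,10^5}$ such that, with $\alpha=\beta-\chi+X$, the following hold for every square $Q\subseteq B_{2R-1}$ of side $\ell$.
\begin{enumerate}[(a)]
\item The average of $X$ over $Q$ is at most $\ell^{-1/2}$ in absolute value.
\item If $u$ is $(K,R)$-tame and $0\leq\alpha+\Delta u\leq3$ on $Q$, then the average of $\alpha+\Delta u$ over $Q$ is less than $2.225$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the values of $X$ to be independent and uniform. There are $O(R^2)$ squares, so (a) holds for all of them with probability tending to $1$ by Hoeffding's inequality. Fix $Q$ and let $N=\ell^2$. It is enough to show that (b) fails for $Q$ with probability at most $e^{-cN}$.

Subtracting a harmonic function, we may assume that $\abs u\leq KR^2$ on $B_{2R}$. There are at most $(2KR^2+1)^{4\ell}=e^{o(N)}$ choices for $u$ on the outer boundary of $Q$. The number of $\sigma\in\ii{0,3}^Q$ with average at least $2.225$ is at most
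\[
  \sum_{\sigma\in\ii{0,3}^Q}2^{0.775N-\sum_x(3-\sigma(x))}=\Bigl(\frac{15}{8}\cdot2^{0.775}\Bigr)^N\leq e^{1.1658N}.
\]
Given $\sigma$ and the boundary values, the equation $\alpha+\Delta u=\sigma$ forces $X|_Q$ into one coset of the lattice $\Delta_Q\ZZ^Q$. The translates of the parallelepiped $\Delta_Q[0,1)^Q\subseteq[-4,4]^Q$ by the points of this coset are disjoint. Comparing volumes, the coset has probability at most
\[
  \Bigl(\frac{2\cdot10^5+8}{2\cdot10^5+1}\Bigr)^N\frac1{\abs{\det\Delta_Q}}\leq\frac{e^{0.0001N}}{\abs{\det\Delta_Q}}.
\]
By \eqref{eq:det} and a union bound, (b) fails with probability at most $e^{(1.1659-1.1662+o(1))N}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Take $\alpha$ from Lemma~\ref{lem:generic}, let $\gamma=10^{-9}$, and define $z$ by
\[
  \alpha+z=\begin{cases}\beta&\text{on $B_{(1-\gamma)R}$,}\\ \min(\alpha,\beta)&\text{on $B_R\setminus B_{(1-\gamma)R}$,}\end{cases}
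\]
with $z=0$ elsewhere. By Lemma~\ref{lem:generic}(a),
\[
  \sum_xz(x)\geq\bigl(0.001(1-\gamma)^2-2\gamma(10^5+1)-o(1)\bigr)\pi R^2,
\]
which is at least $1$ for large $R$.

We claim that for large $R$, every $u$ as in (b) admits an integer-valued $u'$, equal to $u$ outside $B_R$, with $\alpha+z+\Delta u'\leq3$ on $B_{2R}$. Suppose not, and take counterexamples $u=u_R$ along a sequence $R\to\infty$. We may assume that $\abs{u_R}\leq KR^2$ on $B_{2R}$. Since $\Delta u_R$ is bounded there, the interior gradient estimate for the discrete Laplacian makes the functions $R^{-2}u_R(R\,\cdot)$ equicontinuous on compact subsets of $\{\abs x<2\}$. Pass to a subsequence along which they converge locally uniformly to a continuous function $U$.

The average of $\alpha$ over each square in Lemma~\ref{lem:generic} is at least $2.997$ for large $R$. So the average of $\Delta u_R$ over each such square is at most $2.225-2.997$. Summing against a smooth nonnegative test function and passing to the limit gives $\Delta U\leq-0.772$ in the sense of distributions.

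Let $\widetilde U$ solve $\Delta\widetilde U=-0.77$ in the unit disc, with $\widetilde U=U$ on the unit circle. The maximum principle gives $U-\widetilde U\geq(1-\abs x^2)/2000$. So we can choose first $e>0$ and then $r\in(1-\gamma/2,1)$ such that
\[
  \widetilde U+e<U\quad\text{on $\{\abs x\leq1-\gamma/2\}$},\qquad \widetilde U+e>U\quad\text{on $\{\abs x=r\}$}.
\]
The function $Y=R^2(\widetilde U(\cdot/R)+e)$ has third derivatives $O(1/R)$ on the disc of radius $(1+r)R/2$. For large $R$, Lemma~\ref{lem:smooth} gives $v$ with $\abs{v-Y}\leq C_1$ and $\beta+\Delta v\leq3$ on $B_{rR}$. Then $v<u$ on $B_{(1-\gamma)R}$, and $v>u$ on $B_{rR}\setminus B_{rR-1}$.

Set $u'=\min(u,v)$ on $B_{rR}$ and $u'=u$ elsewhere, and let $x\in B_{2R}$. If $u'(x)=u(x)$, then $x\notin B_{(1-\gamma)R}$, so $z(x)\leq0$. Also $\Delta u'(x)\leq\Delta u(x)$, since $u'\leq u$. If instead $u'(x)=v(x)<u(x)$, then $x\in B_{rR-1}$. So $\Delta u'(x)\leq\Delta v(x)$, and $\alpha(x)+z(x)\leq\beta(x)$. In both cases $\alpha+z+\Delta u'\leq3$ at $x$. This contradiction proves the claim.

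Fix a large $R$. The requirement on $u'-u$ is $z+\Delta(u'-u)\leq3-\sigma$, where $\sigma=\alpha+\Delta u\in\ii{0,3}^{B_{2R}}$. There are finitely many such $\sigma$, so we can choose $u'-u$ from a finite set of functions. This gives $M$.

Finally, $\abs\alpha$ and $\abs{\alpha+z}$ are bounded by an integer $A_0$ that does not depend on $K$ or $R$. Adding $k=A_0+4$ to $\alpha$ is compensated by subtracting $kx_1(x_1+1)/2$ from $u$ and $u'$. So we carry out the construction with $K+3k$ in place of $K$, add $k$ to $\alpha$, and take $A=2A_0+4$.
\end{proof}

\section{Perturbing the driving}\label{sec:driving}

Given intensities $\bt=(t_y)_{y\in V}$, a \emph{Poisson configuration} has independent Poisson$(t_y)$ numbers of grains at the sites $y$. If $\bt$ is random, this is its conditional law given $\bt$. For a given $S$, the \emph{cells} are the squares $Q_k=Sk+\ii{0,S-1}^2$. The next proposition says that by randomizing the intensities slightly, we can deliver more sand without increasing the expectation of any observable.

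\begin{prop}\label{prop:compare}
Let $I\subseteq(0,\infty)$ be a compact interval of positive length with midpoint $t_*$. There exist $S$ and $c>0$ such that the following holds. For every square $V$ of side $n\geq4S$ and every stable configuration $\xi$ on $V$, there are random intensities $\bt^-,\bt^0,\bt^+\in I^V$, with Poisson configurations $\omega^-,\omega^0,\omega^+$, such that
\begin{enumerate}[(a)]
\item $\E f(\xi+\omega^+)\leq\E f(\xi+\omega^0)\leq\E f(\xi+\omega^-)$ for every observable $f$;
\item $\E\abs{\omega^+}\geq(t_*+c)n^2$, $\E\abs{\omega^0}=t_*n^2$, and $\E\abs{\omega^-}\leq(t_*-c)n^2$;
\item the law of $\bt^0$ does not depend on $\xi$;
\item if $\xi=0$ and $V$ is a union of cells, then the restrictions of $\bt^+$ to the cells are i.i.d.\ with a law that does not depend on $V$, and likewise for $\bt^-$.
\end{enumerate}
\end{prop}

\subsection{Proofs of the theorems assuming Proposition~\ref{prop:compare}}

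\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $I$ with midpoint $\zeta$, so short that the ratio of any two of its points lies in $[1-\epsilon,1+\epsilon]$. By (d), with $\xi=0$, we can define $\bt^\pm$ and $\omega^\pm$ on all of $\ZZ^2$. Let $\zeta^\pm$ be the density of $\omega^\pm$, so that $\zeta^-<\zeta<\zeta^+$ by (b). The rates $r^\pm=\bt^\pm/\zeta^\pm$ are $\epsilon$-uniform, and $\omega^\pm$ is distributed as the configuration they deliver by time $\zeta^\pm$.

Apply (a) to the plane observables, and let $V$ increase to $\ZZ^2$ through unions of cells. Any finite sequence of topplings that is possible for $\omega^\pm$ is possible for its restriction to a large enough $V$. So the odometers of the restrictions increase to the odometer of $\omega^\pm$. If one site topples infinitely often then all sites do. Letting $j\to\infty$ therefore gives
\[
  \P(\omega^+\text{ stabilizes})\geq\P(\omega^-\text{ stabilizes}).
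\]
If the right side is $1$, then $\zeta_c(r^+)\geq\zeta^+>\zeta$. Otherwise $\zeta_c(r^-)\leq\zeta^-<\zeta$.

For the torus observable and $n$ a large multiple of $S$, part (a) gives
\[
  \P\bigl(\Lambda_n(r^+)\geq\zeta^+\bigr)+\P\bigl(\Lambda_n(r^-)\leq\zeta^-\bigr)\geq1.
\]
So $\Lambda_n(r^+)$ and $\Lambda_n(r^-)$ cannot both converge to $\zeta$ in probability.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:memory} and \ref{thm:sensitive}]
Take $I=[t,t+\epsilon/2]$, with $\epsilon=1$ for Theorem~\ref{thm:memory}, and let $f$ be the box observable. For $*\in\{-,0,+\}$, write $\omega^*$ as the sum of a Poisson configuration $\widetilde\omega^*$ with intensities $\bt^*-t$ and an independent Poisson configuration with constant intensity $t$. We regard the first as part of the initial configuration and the second as the uniform driving. Then
\[
  n^2\,\E\rho_n(\xi+\widetilde\omega^*,t)=\abs\xi+\E\abs{\omega^*}-\E f(\xi+\omega^*).
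\]
By (a) and (b),
\begin{equation}\label{eq:three}
  \E\rho_n(\xi+\widetilde\omega^-,t)+c\leq\E\rho_n(\xi+\widetilde\omega^0,t)\leq\E\rho_n(\xi+\widetilde\omega^+,t)-c.
\end{equation}
We have $0\leq\rho_n\leq3$, and $\abs{\widetilde\omega^\pm}\leq\epsilon n^2$ with probability tending to $1$, uniformly in $\xi$. So suitable realizations of $\xi+\widetilde\omega^\pm$ satisfy Theorem~\ref{thm:sensitive} with constant $c/2$.

Now average \eqref{eq:three} over $\xi$ distributed as $\pi_n$. By (c), the stabilization of $\xi+\omega^0$ has law $\pi_n$. So the middle term is the stationary density, which tends to $17/8$. The stabilization of $\xi+\widetilde\omega^\pm$ is always recurrent, and stabilizing the initial configuration does not change $\rho_n$. Suitable realizations of these stabilizations satisfy Theorem~\ref{thm:memory} with constant $c/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

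First we check that odometers are tame unless the surroundings are very heavy. Let $A$ be the constant of Proposition~\ref{prop:exchange}.

\begin{lemma}\label{lem:tame}
There is $K$ such that the following holds for every integer $R\geq100$. Let $u\colon\ZZ^2\to\ZZ$ be bounded. Suppose that $\abs{\Delta u}\leq A+e$, where $e\geq0$ vanishes on $B_{4R}$ and $R\sum_{y\notin B_{4R}}e(y)\abs y^{-3}\leq1$. Then $u$ is $(K,R)$-tame.
\end{lemma}

\begin{proof}
Implicit constants depend only on $A$. Let $\partial$ be any third difference operator. Since $\partial G$ is summable and $u$ is bounded, $\partial u=u*\Delta\partial G=\Delta u*\partial G$. Write $u=u_1+u_2$, where
\[
  u_1=\bigl(G-G(R,0)\bigr)*\bigl(\1_{B_{4R}}\Delta u\bigr).
\]
The sum of $\abs{G-G(R,0)}$ over $B_{6R}$ is $O(R^2)$, so $u_1=O(R^2)$ on $B_{2R}$. The function $u_2$ is harmonic on $B_{4R}$, and for $x\in B_{3R}$,
\[
  \abs{\partial u_2(x)}\leq\sum_{y\notin B_{4R}}(A+e(y))\abs{\partial G(x-y)}=O(1/R).
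\]
Let $q$ be the quadratic polynomial with the same differences of order at most two as $u_2$ at the origin. Then $u_2-q=O(R^2)$ on $B_{2R}$, and $\Delta q=O(1/R)$. Subtracting an integer combination of $1$, $x_1$, $x_2$, $x_1x_2$, and $x_1^2-x_2^2$ from $q$ leaves a quadratic polynomial with coefficients $O(1)$.
\end{proof}

Fix this $K$, and then fix $R$, $M$, $\alpha$, and $z$ from Proposition~\ref{prop:exchange}. Let $R'\geq4R$ satisfy $(R')^2\geq R^2+4M$, and extend $\alpha$ to $B_{R'}$ by the constant $4$.

To each observable we attach a group $\Gamma$ of isometries of $\ZZ^2$. For the plane it is trivial. For the torus it consists of the translations by $n\ZZ^2$. For the box it is generated by the reflections in the four lattice lines just outside $V$. In each case the sets $gV$, $g\in\Gamma$, are disjoint.

\begin{lemma}\label{lem:safe}
Let $f$ be an observable, and suppose that $W=x+B_{R'}$ is contained in $V\setminus\{0\}$. Let $\eta$ be a configuration equal to $\alpha(\cdot-x)$ on $W$ and satisfying
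\[
  R\sum_{y\in V\setminus W}\sum_{g\in\Gamma}\frac{(\eta(y)-3)_+}{\abs{gy-x}^3}\leq1.
\]
Then $f(\eta+z(\cdot-x))\leq f(\eta)$.
\end{lemma}

\begin{proof}
On the torus we may assume that $\eta$ stabilizes. Let $u$ be its odometer. In the plane, $u$ has finite support. On the torus we extend $u$ periodically, and for the box we extend it by odd reflection. In every case $u$ is now a bounded function on $\ZZ^2$, with $\abs{\Delta u(gy)}\leq\max(3,\eta(y))$ for $y\in V$ and $g\in\Gamma$, and with $\abs{\Delta u}\leq3$ at all other sites. By Lemma~\ref{lem:tame}, $u(x+\cdot)$ is $(K,R)$-tame.

Since $\eta\geq4$ on $W$, we have $\Delta u\leq-1$ there. Also $u\geq0$ on the outer boundary of $W$. The maximum principle gives $u(y)\geq((R')^2-\abs{y-x}^2)/4$ on $W$, and so $u\geq M$ on $x+B_R$.

Proposition~\ref{prop:exchange} now lets us modify the odometer on $x+B_R$ to get $u'\geq0$ with $\eta+z(\cdot-x)+\Delta u'\leq3$. By least action, $\eta+z(\cdot-x)$ stabilizes, and its odometer is at most $u$ outside $x+B_R$. This implies the conclusion for each observable.
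\end{proof}

Let $\E_\bt$ denote expectation for a Poisson configuration $\omega$ with deterministic intensities $\bt$, and let $\partial_y=\partial/\partial t_y$. For any function $F$ of polynomial growth,
\begin{equation}\label{eq:mecke}
  \E_\bt F(\omega+\delta_y)=(1+\partial_y)\E_\bt F(\omega),\qquad\E_\bt[\omega(y)F(\omega)]=t_y\E_\bt F(\omega+\delta_y).
\end{equation}
Suppose that $a$ is a configuration supported in a set $D$ and that $P$ is a polynomial in $(\omega(y))_{y\in D}$. Iterating \eqref{eq:mecke} gives a differential operator $\mathcal D$ in the variables $(t_y)_{y\in D}$, with polynomial coefficients, such that
\begin{equation}\label{eq:operator}
  \E_\bt[P(\omega)F(\omega+a)]=\mathcal D\,\E_\bt F(\omega)\qquad\text{for all $F$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $b=\max I$. Let $z_+$ be the positive part of $z$, and put $\theta=1/(8\abs{z_+})$. Enlarge $R'$ so that
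\begin{equation}\label{eq:Rprime}
  bR\sum_{y\notin B_{R'}}\abs y^{-3}\leq\theta.
\end{equation}
Let $\mu=b\,\#B_{R'}$, and choose an even $m\geq2$ with
\begin{equation}\label{eq:m}
  \mu^{m+1}/m!\leq\theta e^{-\mu}.
\end{equation}
The polynomial $p(N)=(N-1)(N-2)\cdots(N-m)/m!$ is nonnegative on $\NN$ and has $p(0)=1$. It will stand in for the indicator of $\{N=0\}$.

The cell size $S>4R'$ is an even integer that will be chosen last. Constants denoted by $C$ do not depend on $S$, $V$, $\xi$, or $f$. The index $k$ ranges over the cells contained in $V$. Let $x_k=Sk+(S/2,S/2)$ and $W_k=x_k+B_{R'}$, and note that $W_k\subseteq Q_k\setminus\{0\}$. Fix an observable $f$ and write
\[
  F(\omega)=f(\xi+\omega),\qquad\Phi(\bt)=\E_\bt F(\omega).
\]
Since $f$ is increasing, $\partial_y\Phi\geq0$.

\smallskip
\emph{Step 1: a differential inequality in each cell.}
Let $w_k(y)=0$ for $y\in W_k$, and for $y\in V\setminus W_k$ let
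\[
  w_k(y)=R\sum_{g\in\Gamma\colon gy\notin Q_k}\abs{gy-x_k}^{-3}.
\]
Every distance in this sum is at least $S/2$. The points $gy$ are distinct as $g$ and $y$ vary, and the squares $g^{-1}Q_k$ are disjoint as $g$ and $k$ vary. Hence
\begin{equation}\label{eq:weights}
  \sum_yw_k(y)\leq CS^{-1},\qquad\sum_kw_k(y)\leq CS^{-3}.
\end{equation}
We take $S$ large enough that $b\sum_yw_k(y)\leq\theta$.

Fix $k$, translate $\alpha$ and $z$ by $x_k$, and define
\[
  N=\sum_{y\in W_k}\omega(y),\qquad T=R\sum_{y\in Q_k\setminus W_k}\frac{\omega(y)}{\abs{y-x_k}^3},\qquad T'=\sum_yw_k(y)\omega(y).
\]
Let $a=(\alpha-\xi)\1_{W_k}$. Both $a$ and $a+z$ are nonnegative, because $\xi\leq3$. Put
\[
  Z(\omega)=F(\omega+a+z_+)-F(\omega+a)\geq0.
\]
We claim that
\begin{equation}\label{eq:pointwise}
  F(\omega+a+z)-F(\omega+a)\leq(N+T+T')Z(\omega).
\end{equation}
If $N+T+T'\geq1$, this follows from monotonicity. Otherwise $N=0$, so $\eta=\xi+\omega+a$ equals $\alpha$ on $W_k$. Outside $W_k$ we have $(\eta-3)_+\leq\omega$, and $T+T'<1$. So Lemma~\ref{lem:safe} applies, and the left side of \eqref{eq:pointwise} is at most zero.

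Multiply \eqref{eq:pointwise} by $p(N)$ and apply $\E_\bt$, where $\bt\in I^V$. By monotonicity,
\[
  Z(\omega+\delta_y)\leq Z(\omega)+F(\omega+a+z_++\delta_y)-F(\omega+a+z_+).
\]
Since $w_k$ vanishes on $W_k$, this and \eqref{eq:mecke} give
\begin{align*}
  \E_\bt[p(N)T'Z]&=\sum_yw_k(y)t_y\,\E_\bt[p(N)Z(\omega+\delta_y)]\\
  &\leq\theta\,\E_\bt[p(N)Z]+b\sum_yw_k(y)\,\mathcal M_k\partial_y\Phi(\bt).
\end{align*}
Here $\mathcal M_k$ is the operator \eqref{eq:operator} for the polynomial $p(N)$ and the configuration $a+z_+$. It involves only the variables in $W_k$, and up to translation it belongs to a finite family that does not depend on $S$.

By \eqref{eq:operator} there is also an operator $\mathcal L_k$ in the variables of $Q_k$ such that, for every function $F$ of polynomial growth and the corresponding $Z$,
\begin{equation}\label{eq:L}
  \mathcal L_k\E_\bt F=\E_\bt\bigl[p(N)\bigl(F(\omega+a+z)-F(\omega+a)\bigr)\bigr]-\E_\bt\bigl[p(N)(N+T+\theta)Z\bigr].
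\end{equation}
Up to translation, $\mathcal L_k$ depends only on $S$ and on the restriction of $\xi$ to $W_k$. We have shown that
\begin{equation}\label{eq:diffineq}
  \mathcal L_k\Phi\leq b\sum_yw_k(y)\,\mathcal M_k\partial_y\Phi\qquad\text{on $I^V$.}
\end{equation}

Taking $F$ constant in \eqref{eq:L} shows that $\mathcal L_k1=0$. Next take $F(\omega)=\abs\omega$. The variable $T$ is independent of $N$ and has mean at most $\theta$ by \eqref{eq:Rprime}. Moreover $\E_\bt p(N)\geq e^{-\mu}$, and $\E_\bt[Np(N)]=(\E_\bt N)^{m+1}/m!\leq\theta\,\E_\bt p(N)$ by \eqref{eq:m}. Therefore
\begin{equation}\label{eq:gain}
  \mathcal L_k\sum_yt_y\geq\Bigl(\sum_xz(x)-3\theta\abs{z_+}\Bigr)\E_\bt p(N)\geq\tfrac12e^{-\mu}\qquad\text{on $I^V$.}
\end{equation}

\smallskip
\emph{Step 2: integration by parts.}
Let $I'$ be the middle half of $I$, and let $\varphi_0$ be the uniform density on $I'$. Let $\varphi$ be a smooth probability density that is symmetric about $t_*$ and supported in the interior of $I'$. On $(I')^{Q_k}$ define the probability density
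\[
  \nu=\tfrac12\,\varphi_0^{\otimes Q_k}+\tfrac12\,\varphi_0^{\otimes W_k}\otimes\varphi^{\otimes(Q_k\setminus W_k)}.
\]
Let $\abs h$ be at most a quarter of the length of $I$, and write $\br-h$ for the result of subtracting $h$ from every coordinate of $\br$. Integration by parts gives a function $\kappa_{k,h}$ such that, for all smooth $\Psi$,
\begin{equation}\label{eq:kappa}
  \int\varphi^{\otimes Q_k}(\br)\,(\mathcal L_k\Psi)(\br-h)\,d\br=\int\kappa_{k,h}(\br)\,\Psi(\br-h)\,d\br.
\end{equation}
This function is supported in $(I')^{Q_k}$, is continuous in $h$, and has integral zero. For fixed $S$, it is bounded uniformly in $k$, $h$, and $\xi$.

For $\mathcal M_k$ we integrate by parts only in the variables of $W_k$. The result is a bounded function of those variables, supported in $(I')^{W_k}$, times $\varphi^{\otimes(Q_k\setminus W_k)}$. The bound does not depend on $S$. Comparing with the second term of $\nu$, we find that for all smooth $\Psi\geq0$,
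\begin{equation}\label{eq:Mbound}
  \int\varphi^{\otimes Q_k}(\br)\,(\mathcal M_k\Psi)(\br-h)\,d\br\leq C\int\nu(\br)\,\Psi(\br-h)\,d\br.
\end{equation}

\smallskip
\emph{Step 3: interpolation.}
Let $\delta=C_*S^{-3}$, where $C_*$ will be chosen shortly and will not depend on $S$. Define
\[
  \nu_{k,s}=\nu+\int_0^s\kappa_{k,\delta s'}\,ds'.
\]
The first term of $\nu$ is a positive constant on $(I')^{Q_k}$. So there is $s_0>0$, independent of $V$, $\xi$, and $f$, such that for $\abs s\leq s_0$ each $\nu_{k,s}$ is a well-defined probability density with $\nu_{k,s}\geq\nu/2$.

Let $\br_s\in(I')^V$ have independent restrictions to the cells, with densities $\nu_{k,s}$. Let it equal $t_*$ at the sites of $V$ that lie in no complete cell. Put $\bt_s=\br_s-\delta s\in I^V$.

The derivative of $\E\Phi(\bt_s)$ in $s$ has one term for each cell, in which $\nu_{k,s}$ is replaced by $\kappa_{k,\delta s}$, and one term from the shift. In the term for cell $k$, condition on the intensities outside $Q_k$. Then apply \eqref{eq:kappa}, \eqref{eq:diffineq}, and \eqref{eq:Mbound} with $\Psi=\partial_y\Phi$, and use $\nu\leq2\nu_{k,s}$. This gives
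\[
  \frac{d}{ds}\E\Phi(\bt_s)\leq\sum_y\Bigl(C\sum_kw_k(y)-\delta\Bigr)\E\,\partial_y\Phi(\bt_s).
\]
By \eqref{eq:weights}, we can choose $C_*$ so that the right side is at most zero.

Since $n\geq4S$, the square $V$ contains at least $n^2/(4S^2)$ cells. Differentiating the expected total intensity in the same way and using \eqref{eq:kappa} and \eqref{eq:gain}, we get
\[
  \frac{d}{ds}\E\sum_y(\bt_s)_y\geq\Bigl(\frac{e^{-\mu}}{8S^2}-\frac{C_*}{S^3}\Bigr)n^2.
\]
Now fix $S$ so large that the coefficient of $n^2$ is positive, and let $c$ be $s_0$ times this coefficient. Take $\bt^0=\bt_0$ and $\bt^\pm=\bt_{\pm s_0}$. The last two displays give (a) and (b), since every coordinate of $\bt_0$ has mean $t_*$. The densities $\nu_{k,s}$ do not depend on $f$ or $V$. They depend on $\xi$ only through its restriction to $W_k$, and not at all when $s=0$. This gives (c) and (d).
\end{proof}

\end{document}
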